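\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\oS}{\overline\Sigma}
\newcommand{\oJ}{\overline{\mathcal J}}
\newcommand{\pD}{{}^pD}
\newcommand{\pH}{{}^p\mathcal H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\IC}{IC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

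\begin{document}

\title[Hodge numbers of Brill--Noether loci]{Hodge numbers of Brill--Noether loci of general $k$-gonal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hodge numbers of the intersection cohomology of all Brill--Noether splitting loci of a general degree $k$ cover of $\PP^1$, for every $k$ and every genus $g$. Below the middle degree this cohomology is the tensor product of the cohomology of the Jacobian with a graded space that does not depend on the curve and is computed by affine Kazhdan--Lusztig polynomials. The middle degree is then obtained from a formula for the $\chi_y$-genus of a splitting stratum, which involves the $g$-th power of the generator of a periodic exclusion process.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon C\to\PP^1$ be a cover of degree $k$ by a smooth complex curve of genus $g$. The direct image of a line bundle on $C$ is a sum of $k$ line bundles on $\PP^1$, and their degrees stratify the Picard variety. The closures of the strata are called \emph{splitting loci}. They are the natural Brill--Noether loci of a curve with a given pencil: for a general cover, every irreducible component of every variety $W^r_d(C)$ is one of them.

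\medskip

The dimension of $W^r_d(C)$ for a general cover was found in \cite{Pfl17,JR21}, and that of the splitting loci in \cite{Lar21,CJ22}. The strata are smooth \cite{Lar21}. Their closures are normal, irreducible when of positive dimension, and have classes given by counts of reduced words in the affine symmetric group \cite{LLV25}. This leaves the problem of computing their cohomology.

\medskip

For a general curve, with no pencil prescribed, that problem has a long history. The genus of a one-dimensional $W^r_d(C)$ was computed in \cite{EH87,Pir85}, topological Euler characteristics in \cite{PP95}, holomorphic Euler characteristics in \cite{CP21,ACT22a}, and $\chi_y$-genera in \cite{ACT22b}. Lefschetz theorems were proved in \cite{Deb00}. For covers of a given degree, a formula for holomorphic Euler characteristics in terms of Hecke words is proposed in \cite{Pfl}, and the cohomology of theta divisors has been studied through symmetric products of $C$, in particular in the hyperelliptic case \cite{Mac62,BB98,NS01}. For an arbitrary splitting locus we are not aware of a published formula even for the topological Euler characteristic. The difficulty is that the rank conditions defining a splitting locus usually meet in excess dimension, so the theory of degeneracy loci of expected dimension does not apply.

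\medskip

We compute all Hodge numbers of the intersection cohomology of all splitting loci. For loci that are smooth or have dimension at most two, these are the Hodge numbers of ordinary cohomology. The computation has two independent parts.

\medskip

The first part, Theorem~\ref{theorem:chi}, gives the $\chi_y$-genus of every stratum. We show that the Hirzebruch classes of the strata, as functions of the theta class, satisfy the master equation of an exclusion process. At $y=-1$ this says that the Euler characteristics of the strata are sums of entries of the $g$-th power of a graph Laplacian.

\medskip

The second part, Theorem~\ref{theorem:hodge}, is a Lefschetz theorem valid in all degrees below the dimension of the locus. It rests on Lemma~\ref{lemma:main}, a vanishing statement for perverse sheaves on the stack of vector bundles on $\PP^1$. To prove it we degenerate the Jacobian to a variety whose normalization is $(\PP^1)^g$, where each factor is a pencil of Hecke modifications. Integration over such a pencil preserves perversity up to constant sheaves, as the Radon transform does in \cite{Bry86}. This fact takes the place of the ampleness used in the classical theory.

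\medskip

\section{Main definitions}

Fix integers $k\ge2$, $g\ge1$ and $d$, and put $D:=d-g+1-k$. A \emph{splitting type} is a tuple of integers $e=(e_1\le\dots\le e_k)$ with sum $D$. Let
$$
\cO(e):=\bigoplus_i\cO_{\PP^1}(e_i),\qquad u(e):=h^1(\End\cO(e))=\sum_{i<j}\max(e_j-e_i-1,0).
$$
The stack $\cB$ of vector bundles of rank $k$ and degree $D$ on $\PP^1$ is smooth and irreducible. It is stratified by the substacks $\cB_e\cong B\Aut\cO(e)$, of codimension $u(e)$. The group $\Aut\cO(e)$ is connected, with reductive quotient $\prod_n\mathrm{GL}_{m_n(e)}$, where $m_n(e):=\#\{i:e_i=n\}$.

\medskip

For a cover $\pi\colon C\to\PP^1$ of degree $k$ and genus $g$, put $J:=\Pic^d(C)$ and choose a Poincar\'e bundle that is trivial on $\{\mathrm{pt}\}\times J$. It defines a morphism
$$
\sigma\colon J\to\cB,\qquad L\mapsto\pi_*L.
$$
We set $\Sigma_e:=\sigma^{-1}(\cB_e)$ and $\oS_e:=\sigma^{-1}(\overline{\cB}_e)$, and we call $\pi$ \emph{versal} if $\sigma$ is smooth. This is an open condition, and it holds for a general cover \cite{Lar21}; another proof of the latter fact comes out of Section~\ref{section:proof}. For a versal cover, $\oS_e$ is empty or has pure dimension
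$$
\rho:=g-u(e).
$$

\medskip

Write the Chern character of the universal bundle on $\PP^1\times\cB$ as
$$
\Big(k+\sum_{m\ge1}a_m\Big)+[\mathrm{pt}]\cdot\Big(D+\sum_{m\ge1}b_m\Big),\qquad a_m,b_m\in H^{2m}(\cB).
$$
Cohomology always has rational coefficients. By \cite{AB83},
$$
A:=H^*(\cB)=\Q[a_1,\dots,a_k,b_1,\dots,b_{k-1}]
$$
is a polynomial ring. The Poincar\'e bundle has Chern character $1+d[\mathrm{pt}]+\gamma-[\mathrm{pt}]\theta$, where $\gamma\in H^1(C)\otimes H^1(J)$ and $\theta$ is the theta class \cite[Chapter~VIII]{ACGH85}. Since $\gamma$ pushes forward to zero on $\PP^1\times J$, the Grothendieck--Riemann--Roch theorem gives
\begin{equation}\label{eq:pullback}
\sigma^*a_m=0\quad(m\ge1),\qquad\sigma^*b_1=-\theta,\qquad\sigma^*b_m=0\quad(m\ge2).
\end{equation}

\medskip

Each stack of bundles below is an increasing union of open substacks of the form $[U/\mathrm{GL}_N]$, with $U$ smooth and quasi-projective, whose complements have codimension tending to infinity. In a given range of degrees, the cohomology groups that we use are computed on one of these substacks, and hence on a smooth variety approximating it \cite{BL94}. Hodge structures and characteristic classes on our stacks are understood in this way. For the Hodge theory of intersection cohomology we use \cite{Sai90}.

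\medskip

\begin{example}
Let $k=2$ and $u(e)>0$. After a twist by a multiple of the hyperelliptic pencil we may assume $e_2=0$. Then $\oS_e$ is the variety $W_{g-u(e)}(C)$ of effective classes of degree $g-u(e)$.
\end{example}

\begin{example}\label{example:trigonal}
Let $k=3$, $e=(-2,0,2)$ and $H:=\pi^*\cO(1)$. Then $u(e)=5$, and $\oS_e$ consists of the classes $L$ of degree $g+2$ for which $L-2H$ and $K_C-L$ are both effective. Each condition alone has codimension $4$. For a general cover of genus $6$, the system $|K_C-2H|$ is a pencil of degree $4$ with $18$ simple branch points, and $\oS_e$ is the curve of pairs of points in its fibers. This curve has degree $6$ over $\PP^1$ with total ramification $36$, so its genus is $13$.
\end{example}

\medskip

\section{Euler characteristics}

\subsection{An exclusion process}

Let $\Omega$ be the set of all $v\in\Z^k$ with sum $D$, and put $v_{k+1}:=v_1+1$. For $1\le i<k$ let $s_i$ exchange $v_i$ and $v_{i+1}$, and let
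$$
s_kv:=(v_k-1,v_2,\dots,v_{k-1},v_1+1).
$$
There is a unique $o\in\Omega$ with $o_1\le\dots\le o_k\le o_{k+1}$. We denote its indicator function by $\delta_o$. For a function $F$ on $\Omega$ with values in a $\Q[t]$-module, define
$$
(\Delta_iF)(v):=\begin{cases}
F(s_iv)-tF(v),&\text{if }v_i>v_{i+1},\\
tF(s_iv)-F(v),&\text{if }v_i<v_{i+1},\\
0,&\text{if }v_i=v_{i+1},
\end{cases}
\qquad\Delta:=\sum_{i=1}^k\Delta_i.
$$
Thus $\Delta$ is the forward generator of the process in which an increasing pair of neighbors is exchanged at rate $1$ and a decreasing pair at rate $t$. See \cite{Buf20} for the relation of such processes to Hecke algebras.

\medskip

\subsection{Hirzebruch classes}

For a complex variety $Z$, let
$$
\chi_t(Z):=\sum_{i,p}(-1)^i\dim\mathrm{Gr}^p_FH^i_c(Z,\C)\,t^p.
$$
This is the $\chi_y$-genus at $y=-t$, and $\chi_1$ is the topological Euler characteristic. The series
$$
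T(\alpha):=\frac{(1-t)\alpha}{1-e^{-(1-t)\alpha}}+t\alpha\in\Q[t][[\alpha]]
$$
satisfies $T(0)=1$ and $T(\alpha)-T(-\alpha)=(1+t)\alpha$. It defines a multiplicative characteristic class, also denoted by $T$. In \cite{BSY10} a homology class $T_*[Z\to X]$ is attached to every morphism of varieties. It is additive in $Z$ and commutes with proper pushforward. It commutes with smooth pullback up to the factor $T$ of the relative tangent bundle, and it equals $T(T_X)\cap[X]$ for the identity of a smooth variety. If $X$ is proper, its degree is $\chi_t(Z)$.

\medskip

For a locally closed subvariety $Z$ of a smooth variety $X$, put
$$
S(Z):=T(T_X)^{-1}\,T_*[Z\to X]\in H^*(X)[t].
$$
These classes commute with smooth pullback, so they are defined on our stacks as well, in completed cohomology (compare \cite{Web16}). We will use three properties.
\begin{enumerate}
\item[(S1)] If $X$ is irreducible, the degree zero part of $S(Z)$ is $1$ if $Z$ is dense and $0$ otherwise.
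\item[(S2)] If $p\colon X\to X'$ is a $\PP^1$-bundle whose relative tangent bundle has class $\alpha$, and $p$ embeds $Z$ into $X'$, then $p_*(T(\alpha)S(Z))=S(p(Z))$.
\item[(S3)] If $X$ is an abelian variety, then $\chi_t(Z)=\int_XS(Z)$.
\end{enumerate}

\medskip

\subsection{Bundles with a flag}

Let $\cP$ be the stack of chains of vector bundles
$$
E=E_0\subset E_1\subset\dots\subset E_k=E(\infty),\qquad E\in\cB,
$$
with successive quotients of length one. We extend a chain by $E_{i+k}:=E_i(\infty)$, and we put $\xi_i:=c_1(E_i/E_{i-1})\in H^2(\cP)$, so that $\xi_{i+k}=\xi_i$. The map $\cP\to\cB$ is a full flag bundle, hence
$$
H^*(\cP)=\Q[\xi_1,\dots,\xi_k,b_1,\dots,b_{k-1}].
$$
The group $\Aut(E)$ acts on the fiber at $\infty$ through a parabolic subgroup. By the Bruhat decomposition, the isomorphism classes of chains are therefore indexed by $v\in\Omega$: the stratum $\cP_v$ is that of the split chain
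$$
E_j=\bigoplus_{i\le j}\cO(v_i+1)\oplus\bigoplus_{i>j}\cO(v_i),\qquad0\le j\le k.
$$
The preimage of $\cB_e$ is the union of the $\cP_v$ over the distinct permutations $v$ of $e$. We write $v\sim e$ for these.

\medskip

For $1\le i\le k$, forgetting the $E_j$ with $j\equiv i\pmod k$ gives a $\PP^1$-bundle $p_i$ with total space $\cP$ and fibers $\PP(E_{i+1}/E_{i-1})$. Its relative tangent bundle has class $\alpha_i:=\xi_{i+1}-\xi_i$. For a chain in $\cP_v$, the automorphisms of the remaining partial chain act transitively on the fiber if $v_i=v_{i+1}$. Otherwise they act through the Borel subgroup fixing the line given by the summand of larger degree. Consequently:
\begin{itemize}
\item the union $\cP_v\cup\cP_{s_iv}$ is the preimage under $p_i$ of a single stratum;
\item if $v_i>v_{i+1}$, then $p_i$ maps $\cP_v$ isomorphically onto that stratum.
\end{itemize}
In particular, the dense stratum is $\cP_o$.

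\medskip

We also write $s_i$ for the ring involution of $H^*(\cP)$ that fixes the image of $p_i^*$ and exchanges $\xi_i$ and $\xi_{i+1}$. It satisfies $\alpha_i\,p_i^*p_{i*}=1-s_i$. For $i<k$ it fixes every $b_m$. The involution $s_k$ fixes the Chern character of $E_1$, hence the classes $b_m+\xi_1^m/m!$, and so
\begin{equation}\label{eq:sk}
s_kb_m=b_m+\frac{\xi_1^m-\xi_k^m}{m!}.
\end{equation}

\medskip

\subsection{The formula for the $\chi_y$-genus}

\begin{theorem}\label{theorem:chi}
For every versal cover of degree $k$ and genus $g$ and every splitting type $e$, we have
$$
S(\Sigma_e)=\sum_{v\sim e}\big(\exp(\theta\Delta)\,\delta_o\big)(v),\qquad\qquad\chi_t(\Sigma_e)=\sum_{v\sim e}(\Delta^g\delta_o)(v).
$$
\end{theorem}

\begin{proof}
Consider the function $F(v):=S(\cP_v)$. In this proof $s_iF$ denotes the result of applying the ring involution $s_i$ to the values of $F$. We first show that
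\begin{equation}\label{eq:exchange}
s_iF=F-\frac{\alpha_i}{T(-\alpha_i)}\,\Delta_iF.
\end{equation}
If $v_i=v_{i+1}$, then $F(v)$ is a pullback under $p_i$, and \eqref{eq:exchange} holds at $v$. If $v_i>v_{i+1}$, then (S2) gives
$$
T(\alpha_i)F(v)-T(-\alpha_i)\,s_i(F(v))=\alpha_i\big(F(v)+F(s_iv)\big).
$$
Substituting $T(\alpha_i)=T(-\alpha_i)+(1+t)\alpha_i$, we get \eqref{eq:exchange} at $v$. It then holds at $s_iv$ too, because $F(v)+F(s_iv)$ is $s_i$-invariant and $(\Delta_iF)(v)+(\Delta_iF)(s_iv)=0$.

\medskip

Let $I$ be the ideal generated by $\xi_1,\dots,\xi_k$. Every $s_i$ preserves $I$ and is the identity modulo $I$. We apply the automorphism
$$
\tau:=(s_1s_2\cdots s_{k-2}\,s_{k-1}\,s_{k-2}\cdots s_2s_1)\,s_k
$$
to $F$ and compute the result modulo $I^2$ in two ways.

\medskip

The product in parentheses exchanges $\xi_1$ and $\xi_k$. Hence $\tau$ fixes all $\xi_i$ and, by \eqref{eq:sk}, sends $b_m$ to $b_m+(\xi_k^m-\xi_1^m)/m!$. Therefore
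$$
\tau F-F\equiv(\xi_k-\xi_1)\frac{\partial F}{\partial b_1}\pmod{I^2}.
$$
On the other hand, write the word defining $\tau$ as $s_{i_1}\cdots s_{i_r}$. By \eqref{eq:exchange},
$$
\tau F-F=\sum_js_{i_1}\cdots s_{i_{j-1}}(s_{i_j}F-F)\equiv-\sum_j\beta_j\,\Delta_{i_j}F\pmod{I^2},\qquad\beta_j:=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}.
$$
For $i\le k-2$, the two occurrences of $s_i$ have $\beta_j=\xi_{i+1}-\xi_1$ and $\beta_j=\xi_k-\xi_{i+1}$. The letters $s_{k-1}$ and $s_k$ occur once each, with $\beta_j=\xi_k-\xi_1$. So the last sum is $(\xi_k-\xi_1)\Delta F$. Since $H^*(\cP)$ is a polynomial ring, we can cancel $\xi_k-\xi_1$ and obtain
$$
\frac{\partial F}{\partial b_1}\equiv-\Delta F\pmod I.
$$

\medskip

By (S1), the constant term of $F$ is $\delta_o$. Setting all variables except $b_1$ to zero thus turns $F$ into $\exp(-b_1\Delta)\delta_o$. Now $S(\Sigma_e)=\sigma^*S(\cB_e)$ because $\sigma$ is smooth, and the image of $S(\cB_e)$ in the cohomology of $\cP$ is $\sum_{v\sim e}F(v)$. The first formula follows from \eqref{eq:pullback}. The second follows from (S3) and $\int_J\theta^g=g!$.
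\end{proof}

\begin{remark}
Equation~\eqref{eq:exchange} is an affine form of the Demazure--Lusztig recursion for characteristic classes of Schubert cells, see \cite{AMSS24}.
\end{remark}

\begin{example}
For $k=2$ the process is a walk on a half-line. If $D=-2$, the open stratum is the complement of the theta divisor, and the theorem gives its Euler characteristics $-1,2,-5,14,\dots$ for $g=1,2,3,4,\dots$. These signed Catalan numbers agree with \cite{NS01}.
\end{example}

\begin{example}\label{example:chi}
Let $k=3$ and $e=(-2,0,2)$. The types outside $\overline{\cB}_e$ are $(0,0,0)$, $(-1,0,1)$, $(-2,1,1)$ and $(-1,-1,2)$. Summing over all other types, we find that $\chi_t(\oS_e)$ equals
$$
2,\qquad-12-12t,\qquad44+102t+44t^2
$$
for $g=5,6,7$, respectively. The second value agrees with Example~\ref{example:trigonal}.
\end{example}

\medskip

\section{Hodge numbers}

Let $\IC_e$ be the intersection complex of $\overline{\cB}_e$, normalized so that its restriction to $\cB_e$ is $\Q$ in degree zero. Let $w(e)$ be the shortest element in the double coset of the translation by $e$ with respect to $S_k$ in the extended affine symmetric group $\Z^k\rtimes S_k$. The preimage of $\overline{\cB}_e$ in the thick affine flag scheme is the Schubert variety of finite codimension indexed by $w(e)$. The theorem of Kashiwara and Tanisaki on such varieties \cite{KT02} therefore says the following. On a stratum $\cB_f\subset\overline{\cB}_e$, the odd cohomology sheaves of $\IC_e$ vanish, the one of degree $2j$ is a sum of copies of $\Q(-j)$, and
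$$
Q_{e,f}(t):=\sum_j\operatorname{rank}\mathcal H^{2j}(\IC_e)|_{\cB_f}\,t^j
$$
is the inverse Kazhdan--Lusztig polynomial $Q_{w(e),w(f)}(t)$. In particular, its constant term is $1$, and $2\deg Q_{e,f}<u(f)-u(e)$ for $f\ne e$. We set $Q_{e,f}:=0$ if $\cB_f\not\subset\overline{\cB}_e$.

\medskip

Define integers $r_j(e)$ by
\begin{equation}\label{eq:r}
\sum_{j\ge0}r_j(e)\,t^j:=(1-t^k)\prod_{i=1}^{k-1}(1-t^i)^2\cdot\sum_f\frac{t^{u(f)-u(e)}\,Q_{e,f}(t^{-1})}{\prod_n\prod_{i=1}^{m_n(f)}(1-t^i)}.
\end{equation}
By the degree bound, only finitely many $f$ contribute to each coefficient. The numbers $r_j(e)$ do not depend on $g$.

\begin{theorem}\label{theorem:hodge}
Let $\pi$ be a versal cover of degree $k$ and genus $g$, and let $\rho=g-u(e)\ge0$. There are morphisms of Hodge structures
\begin{equation}\label{eq:lefschetz}
\bigoplus_{j\ge0}H^{i-2j}(J)(-j)^{\oplus r_j(e)}\longrightarrow IH^i(\oS_e)
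\end{equation}
that are bijective for $i<\rho$ and injective for $i=\rho$. The Hodge numbers $h^{p,q}$ of $IH^{p+q}(\oS_e)$ are determined by
\begin{gather}
h^{p,q}=h^{\rho-p,\rho-q}=\sum_{j\ge0}r_j(e)\binom g{p-j}\binom g{q-j},\qquad p+q<\rho,\label{eq:low}\\
\sum_{p,q}(-1)^{p+q}h^{p,q}\,t^p=\sum_fQ_{e,f}(t)\sum_{v\sim f}(\Delta^g\delta_o)(v).\label{eq:middle}
\end{gather}
\end{theorem}

\begin{proof}
Put $M_e:=H^*(\cB,\IC_e)$. Let $i_f$ be the inclusion of a stratum $\cB_f\subset\overline{\cB}_e$, and let $c:=u(f)-u(e)$. By Verdier duality, each copy of $\Q(-j)$ in degree $2j$ in $i_f^*\IC_e$ corresponds to a copy of $\Q(j-c)$ in degree $2c-2j$ in $i_f^!\IC_e$. The cohomology of $\cB_f$ is that of $\prod_nB\mathrm{GL}_{m_n(f)}$, which is even and of Tate type. So the spectral sequence computing $M_e$ from the groups $H^*(\cB_f,i_f^!\IC_e)$ degenerates by parity. It follows that $M_e$ vanishes in odd degrees, that $M_e^{2j}$ has type $(j,j)$, and that $\sum_j\dim M_e^{2j}\,t^j$ is the sum over $f$ in \eqref{eq:r}. The right-hand side of \eqref{eq:r} is thus the ratio of the Hilbert series of $M_e$ and $A$.

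\medskip

On a smooth variety or stack we shift the perverse $t$-structure so that \emph{local systems placed in degree zero are perverse}. With this convention smooth pullback is $t$-exact, the complex $\IC_e[-u(e)]$ is perverse, and a complex in $\pD^{\ge n}$ has no cohomology sheaves in degrees below $n$. All complexes are constructible and have finitely many nonzero perverse cohomology sheaves.

\begin{lemma}\label{lemma:main}
\textup{(a)} The graded $A$-module $M_e$ is free.

\textup{(b)} Let $K\in\pD^{\ge0}(\cB)$ satisfy $H^i(\cB,K)=0$ for $i<g$. Then $H^i(J,\sigma^*K)=0$ for $i<g$, for every versal cover of genus $g$.
\end{lemma}

The proof occupies Section~\ref{section:proof}.

\medskip

If $u(e)=0$, then $\oS_e=J$ and $M_e=A$, and we take \eqref{eq:lefschetz} to be the identity. Suppose that $u(e)\ge1$. By part (a), the module $M_e$ has a homogeneous basis, with $r_j(e)$ elements in degree $2j$. Let $V$ be the span of the basis elements of degree at most $\rho$. They define a morphism $V\otimes\Q_\cB\to\IC_e$. Let $K$ be its cone, shifted by $[-u(e)]$.

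\medskip

The complex $K$ is an extension of $V\otimes\Q_\cB[1-u(e)]$ by $\IC_e[-u(e)]$, so it lies in $\pD^{\ge0}$. The map $V\otimes A\to M_e$ is injective, and it is surjective in degrees at most $\rho$. Hence $H^i(\cB,K)=0$ for $i\le g$, and part (b) gives $H^i(J,\sigma^*K)=0$ for $i<g$. As $\sigma$ is smooth, $\sigma^*\IC_e$ is the intersection complex of $\oS_e$. The long exact sequence now shows that
$$
V\otimes H^*(J)\to IH^*(\oS_e)
$$
is bijective in degrees below $\rho$ and injective in degree $\rho$. This map is the cup product with classes of type $(j,j)$ pulled back from $M_e$, so it is the required morphism \eqref{eq:lefschetz}.

\medskip

Equation~\eqref{eq:low} follows from \eqref{eq:lefschetz} and Poincar\'e duality. By additivity over the strata, the left-hand side of \eqref{eq:middle} equals $\sum_fQ_{e,f}(t)\chi_t(\Sigma_f)$, which is evaluated by Theorem~\ref{theorem:chi}. Finally, the coefficient of $t^p$ in \eqref{eq:middle} contains only one number not given by \eqref{eq:low}, namely $h^{p,\rho-p}$.
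\end{proof}

\begin{example}
For $k=2$ all nonzero $Q_{e,f}$ equal $1$, and the series \eqref{eq:r} equals $1$. For $k=3$ and $e=(-1,0,1)$ the locus is a theta divisor, and the series begins with $1+t+t^2+t^3$. This agrees with the small resolution by the symmetric product $C^{(g-1)}$ and Macdonald's formula \cite{Mac62}.
\end{example}

\begin{example}
If $\rho\le2$, the degree bound shows that the intersection cohomology of $\oS_e$ is its ordinary cohomology. Take $k=3$, $g=7$ and $e=(-2,0,2)$. By Example~\ref{example:chi} and $r_0(e)=1$, the surface $\oS_e$ has
$$
h^{1,0}=7,\qquad h^{2,0}=50,\qquad h^{1,1}=116.
$$
\end{example}

\medskip

\section{Proof of Lemma~\ref{lemma:main}}\label{section:proof}

\subsection{Pencils of Hecke modifications}

Fix distinct points $x_1,\dots,x_n\in\C\subset\PP^1$. For $0\le j\le n$, let $\cB^{(j)}$ be the stack of bundles $E'$ of rank $k$ and degree $D+j$ on $\PP^1$, equipped with a pencil of hyperplanes in the fiber $E'_{x_i}$ for each $i\le j$. Thus $\cB^{(0)}=\cB$. The stack $\cB^{(j)}$ is smooth and irreducible. It has a dense open substack that is the quotient of a product of Grassmannians by a connected group, so every local system on it is constant.

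\medskip

Let $\nu\colon\cY\to\cB^{(n)}$ be the $(\PP^1)^n$-bundle that chooses a hyperplane $\ker\ell_i$ in each pencil. Taking the kernel $E$ of $(\ell_i)\colon E'\to\bigoplus_i\C_{x_i}$ defines a morphism $\mu\colon\cY\to\cB$. To recover a point of $\cY$ from $E$, one chooses at each $x_i$ an upper modification, and then a pencil through the resulting hyperplane. So $\mu$ is a tower of projectivized vector bundles, with fibers $\PP^{k-1}$ and $\PP^{k-2}$. In particular, $H^*(\cY)$ is free over $A$, and for every complex $K$ on $\cB$,
\begin{equation}\label{eq:projective bundle}
H^*(\cB^{(n)},K_n)=H^*(\cB,K)\otimes_AH^*(\cY),\qquad\text{where }K_n:=R\nu_*\mu^*K.
\end{equation}

\begin{proposition}\label{proposition:radon}
If $K\in\pD^{\ge0}(\cB)$, then $\pH^i(K_n)$ is a constant sheaf for every $i<n$.
\end{proposition}

\begin{proof}
The same construction at the single point $x_j$ gives a correspondence
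$$
\cB^{(j-1)}\xleftarrow{\ \mu_j\ }\mathcal U_j\xrightarrow{\ \nu_j\ }\cB^{(j)},
$$
where $\nu_j$ is a $\PP^1$-bundle and $\mu_j$ is smooth and surjective with connected fibers. By base change, $K_n$ is obtained from $K$ by applying the functors $\mathsf T_j:=R\nu_{j*}\mu_j^*$ in turn. We call the image under $\mu_j$ of a fiber of $\nu_j$ a \emph{Hecke line}.

\medskip

Any two points of $\cB^{(j-1)}$ are joined by a chain of Hecke lines. Indeed, both bundles are trivial on the affine line $\PP^1\setminus\{x_j\}$. Using elementary matrices, one finds a regular map from this line to $\mathrm{SL}_k$ with any prescribed values at $x_1,\dots,x_{j-1}$. So the two bundles can be identified away from $x_j$, together with their pencils. They then differ by the choice of a lattice at $x_j$. Their degrees are equal, so in a suitable basis the second lattice is obtained from the first by $\operatorname{diag}((x-x_j)^{c_1},\dots,(x-x_j)^{c_k})$ with $\sum c_i=0$. We can pass from one to the other by steps that raise one exponent by $1$ and lower another by $1$. The two lattices in such a step have colength one in their sum, so they lie on a Hecke line.

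\medskip

Next, let $F$ be perverse on $\cB^{(j-1)}$. Then $\mathsf T_jF\in\pD^{\ge0}$, and we claim that $G:=\pH^0(\mathsf T_jF)$ is constant. We use two facts about smooth surjective morphisms with connected fibers \cite[4.2.5--4.2.6]{BBD82}. The adjunction map $\nu_j^*G\to\mu_j^*F$ is injective, and every perverse subobject of $\mu_j^*F$ is a pullback. Hence $\nu_j^*G\cong\mu_j^*F'$ for a perverse sheaf $F'$. Let $Z\subsetneq\cB^{(j-1)}$ be the complement of the largest open substack on which $F'$ is a local system. The formation of this locus commutes with smooth pullback, so $\mu_j^{-1}(Z)$ is a union of fibers of $\nu_j$. Thus $Z$ contains every Hecke line that meets it, and so it is empty. Therefore $F'$ and $G$ are local systems, and $G$ is constant.

\medskip

We conclude by induction on $j$. Constant sheaves form a Serre subcategory of the perverse sheaves on $\cB^{(j)}$. So the property that $\pH^i$ is constant for all $i<j$ is stable under extensions. By induction, $\mathsf T_{j-1}\cdots\mathsf T_1K$ is an iterated extension of shifted constant sheaves and of complexes $F[-i]$ with $F$ perverse and $i\ge j-1$. The complex $\mathsf T_j\Q=\Q\oplus\Q[-2]$ and its shifts have the property, and $\mathsf T_jF[-i]$ has it by the claim.
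\end{proof}

\medskip

We call a fiber $Y\cong(\PP^1)^n$ of $\nu$ \emph{versal} if $\mu|_Y\colon Y\to\cB$ is smooth.

\begin{proposition}\label{proposition:vanishing}
Let $Y$ be a versal fiber. If $K\in\pD^{\ge0}(\cB)$ and $H^i(\cB,K)=0$ for $i<n$, then $H^i(Y,\mu^*K)=0$ for $i<n$.
\end{proposition}

\begin{proof}
By \eqref{eq:projective bundle}, we have $H^i(\cB^{(n)},K_n)=0$ for $i<n$. Suppose that the lowest nonzero perverse cohomology sheaf of $K_n$ has degree $i<n$. It is constant by Proposition~\ref{proposition:radon}, so $H^i(\cB^{(n)},K_n)\ne0$, a contradiction. Hence $K_n\in\pD^{\ge n}$, and the stalks of $K_n$ have no cohomology in degrees below $n$. By proper base change, one of these stalks is $R\Gamma(Y,\mu^*K)$.
\end{proof}

\medskip

\subsection{Rational nodal covers}

Let $\pi_0\colon\PP^1\to\PP^1$ be given by $x=z^k$, and let $\zeta:=e^{2\pi i/k}$. Choose $z_1,\dots,z_n\in\C^*$ such that the points $x_j:=z_j^k$ are distinct. Let $E':=\pi_{0*}\cO(N\cdot\infty)$, with $N$ chosen so that $\deg E'=D+n$. At $x_j$ take the pencil of functionals
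\begin{equation}\label{eq:pencils}
\ell_j(f)=\lambda_jf(z_j)+\lambda'_jf(\zeta z_j),\qquad[\lambda_j:\lambda_j']\in\PP^1.
\end{equation}
These are the conditions that define the soliton solutions of the $k$-th KdV hierarchy \cite{SW85}.

\begin{proposition}\label{proposition:versal}
If all ratios $|z_j/z_{j+1}|$ are sufficiently small in terms of $n$ and $k$, then the fiber $Y$ defined by $E'$ and the pencils \eqref{eq:pencils} is versal.
\end{proposition}

\begin{proof}
Let $E\subset E'$ be a point of $Y$, and normalize $|\lambda_j|^2+|\lambda_j'|^2=1$. By Serre duality, we must show that a section $\phi\in H^0(\End E\otimes\omega_{\PP^1})$ orthogonal to the image of the tangent space of $Y$ is zero.

\medskip

Near $x_j$ there is a frame $f_1,\dots,f_k$ of $E'$ such that $(x-x_j)f_1,f_2,\dots,f_k$ is a frame of $E$. In this frame we see that $\phi$, viewed as a form with values in $\End E'$, has at most a simple pole at $x_j$. Its residue is $w_j\otimes\ell_j$ with $w_j\in\ker\ell_j$, and the constant term $R_j$ of its Laurent expansion satisfies
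\begin{equation}\label{eq:constant term}
\ell_j\circ R_j\in\C\ell_j.
\end{equation}
This condition does not depend on the frame. The tangent vector given by a variation $\dot\ell_j$ of $\ell_j$ pairs with $\phi$ to give $\pm\dot\ell_j(w_j)$. So orthogonality means that $w_j$, as a function on $\pi_0^{-1}(x_j)$, vanishes at $z_j$ and $\zeta z_j$. For $0\le l,m<k$, write
$$
w_j=\sum_lw_{j,l}\,(z/z_j)^l,\qquad\ell_{j,m}:=\ell_j\big((z/z_j)^m\big)=\lambda_j+\lambda_j'\zeta^m.
$$

\medskip

Trivialize $E'$ over the affine line by $1,z,\dots,z^{k-1}$, and write $\phi=\Phi\,dx$ with $\Phi z^m=\sum_l\Phi_{lm}(x)z^l$. Regularity at infinity means that $x^2\Phi$ preserves $z^N\C[[z^{-1}]]$. Hence $\Phi z^m=O(z^{m-k-1})$, that is, $\Phi_{lm}=O(x^{-1})$ for all $l,m$ and $\Phi_{lm}=O(x^{-2})$ for $l\ge m$. So $\Phi$ is the sum of its polar parts at the points $x_j$. For $l>m$ the residues of $\Phi_{lm}$ sum to zero, and in this entry we may replace each $1/(x-x_j)$ by $1/(x-x_j)-1/x$.

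\medskip

Let us compute $R_i$ in the frame $(z/z_i)^m$ and the coordinate $x/x_i$. For $j\ne i$, the $j$-th polar part contributes to the entry $(l,m)$ the quantity
$$
w_{j,l}\,\ell_{j,m}\,\frac{r^s}{1-r^k},\qquad\text{where }r:=z_j/z_i,\quad s\equiv m-l\!\!\pmod k,\quad0\le s<k.
$$
As the ratios $|z_j/z_{j+1}|$ tend to zero, the last factor stays bounded for $j<i$ and tends to zero for $j>i$. The $i$-th polar part contributes $-w_{i,l}\ell_{i,m}$ if $l>m$, and $0$ otherwise. Thus \eqref{eq:constant term} is a linear system in $(w_1,\dots,w_n)$ which, up to a uniformly small error, is block triangular with bounded entries. By compactness of $Y$, it suffices to prove that each diagonal block is injective.

\medskip

We drop the index $i$ and put $c_m:=\sum_{l>m}w_l\ell_l$. If $w$ lies in the kernel of the diagonal block, then the vector $(\ell_mc_m)_m$ is proportional to $(\ell_m)_m$. So $c_m$ has the same value for all $m$ with $\ell_m\ne0$. Since $\sum_lw_l\ell_l=0$, we have
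$$
c_{m-1}-c_m=w_m\ell_m\qquad\text{for all }m\in\Z/k.
$$
At most one of the numbers $\ell_m=\lambda+\lambda'\zeta^m$ vanishes, and for that index $c_m=c_{m-1}$. Hence all $c_m$ are equal, and $w_m\ell_m=0$ for every $m$. So $w$ has at most one nonzero coefficient. As it vanishes at $z_i$, it is zero. We conclude that all $w_j$ vanish, and $\phi=0$.
\end{proof}

\medskip

\subsection{Proof of part (a)}

Put $K:=\IC_e[-u(e)]$ and $M:=H^*(\cB,K)$. This is a shift of $M_e$ and lives in nonnegative degrees. It suffices to show that $\Tor_1^A(M,\Q)=0$.

\medskip

Fix $n$ and a versal fiber $Y\cong(\PP^1)^n$, which exists by Proposition~\ref{proposition:versal}. The complex $\mu^*K$ is a shifted intersection complex and $\nu$ is projective. By the relative hard Lefschetz theorem, $K_n$ is the direct sum of its shifted perverse cohomology sheaves \cite{BBD82}. Proposition~\ref{proposition:radon} therefore gives
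$$
K_n\cong(W\otimes\Q)\oplus K',\qquad K'\in\pD^{\ge n},
$$
for a graded vector space $W$. Put $A':=H^*(\cB^{(n)})$ and $M':=H^*(\cB^{(n)},K_n)$. Then $M'$ is the direct sum of the free $A'$-module $W\otimes A'$ and a module living in degrees at least $n$. Hence, in degrees below $n$, the group $\Tor_1^{A'}(M',\Q)$ vanishes and restriction to the fiber identifies $M'\otimes_{A'}\Q$ with $H^*(Y,\mu^*K)$.

\medskip

The ring $H^*(\cY)$ is free over both $A$ and $A'$, and $H^*(\cY)\otimes_{A'}\Q=H^*(Y)$. So \eqref{eq:projective bundle} gives $\Tor_i^{A'}(M',\Q)=\Tor_i^A(M,H^*(Y))$. We have shown that, in degrees below $n$,
\begin{equation}\label{eq:tor}
\Tor_1^A(M,H^*(Y))=0,\qquad M\otimes_AH^*(Y)\cong H^*(Y,\mu^*K).
\end{equation}

\medskip

Let $h_1,\dots,h_n$ be the hyperplane classes of the factors of $Y$, and let $h:=\sum h_j$. On $\PP^1\times Y$ we have $\ch E=\ch E'-[\mathrm{pt}]\sum_j(1+h_j)$. Hence $A\to H^*(Y)$ sends $b_1$ to $-h$ and kills the other generators, so it factors through the quotient $\overline A:=\Q[b_1]$. By the Lefschetz decomposition, the $A$-module $H^*(Y)$ has $\overline A/(b_1^{n+1})$ as a direct summand. It follows that, in degrees below $n$, the module $\Tor_i^A(M,\overline A)$ is a direct summand of $\Tor_i^A(M,H^*(Y))$.

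\medskip

Since $Y$ is versal, $H^i(Y,\mu^*K)$ is the intersection cohomology in degree $i-u(e)$ of a projective variety of pure dimension $n-u(e)$. The class $h$ is ample, so by the hard Lefschetz theorem it acts injectively on this group for $i<n$. Combining this with \eqref{eq:tor} and letting $n$ tend to infinity, we find that $\Tor_1^A(M,\overline A)=0$ and that $b_1$ acts injectively on $M\otimes_A\overline A$. The exact sequence
$$
0\to\overline A\xrightarrow{\ b_1\ }\overline A\to\Q\to0
$$
now gives $\Tor_1^A(M,\Q)=0$.\qed

\medskip

\subsection{Proof of part (b)}

Choose $z_1,\dots,z_g$ so that Proposition~\ref{proposition:versal} applies to every subset of them. Let $C_0$ be the rational curve with $g$ nodes obtained by identifying $z_j$ with $\zeta z_j$ for each $j$. The map $\pi_0$ descends to $C_0$. Near the $j$-th node, this cover is analytically isomorphic to $y^2=(x-x_j)^2$. Replacing these pieces by $y^2=(x-x_j)^2-\varepsilon$, and keeping the rest of the cover fixed, we obtain a family of degree $k$ covers $C_\varepsilon\to\PP^1$ over a disc. For $\varepsilon\ne0$ the curve $C_\varepsilon$ is smooth of genus $g$.

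\medskip

Let $\oJ$ be the relative compactified Jacobian of degree $d$, which parametrizes torsion-free sheaves of rank one \cite{AK80}. It is proper over the disc. It carries an action of the smooth group scheme $\mathcal G$ of degree zero line bundles, and direct image defines a map $\sigma\colon\oJ\to\cB$.

\medskip

The orbits of $\mathcal G_0\cong(\C^*)^g$ on the central fiber $\oJ_0$ are indexed by the subsets $I\subset\{1,\dots,g\}$. The orbit $O_I\cong(\C^*)^I$ consists of the sheaves that are locally free exactly at the nodes in $I$, and its stabilizers are connected. Imposing the conditions \eqref{eq:pencils} for $j\in I$ on a line bundle of suitable degree on the normalization of $C_0$ defines a finite birational map
$$
\iota_I\colon Y_I:=(\PP^1)^I\to\overline{O_I}.
$$
The composite $\sigma\circ\iota_I$ is the map $\mu|_{Y_I}$ for the points $x_j$ with $j\in I$. It is smooth by Proposition~\ref{proposition:versal}. Hence $\sigma$ is smooth on every orbit, and the morphism
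\begin{equation}\label{eq:action}
\mathcal G\times_{\mathrm{disc}}\oJ\to\cB\times\oJ,\qquad(L,F)\mapsto(\sigma(L\otimes F),F),
\end{equation}
is smooth along the central fiber. Taking $L=\cO$ and using properness, we see that $C_\varepsilon\to\PP^1$ is versal for small $\varepsilon\ne0$.

\medskip

Let $\psi$ denote nearby cycles with respect to $\varepsilon$. We claim that the natural map
$$
\psi(\Q)\otimes\sigma^*K|_{\oJ_0}\to\psi(\sigma^*K)
$$
is an isomorphism. It suffices to check this after pullback by the action map, which is smooth and surjective. By smooth base change, the map then becomes the pullback under \eqref{eq:action} of the K\"unneth isomorphism $K\boxtimes\psi(\Q)\to\psi(K\boxtimes\Q)$. This proves the claim. By properness, for small $\varepsilon\ne0$ we obtain
\begin{equation}\label{eq:nearby}
H^i(\oJ_\varepsilon,\sigma^*K)\cong H^i(\oJ_0,\psi(\Q)\otimes\sigma^*K).
\end{equation}

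\medskip

The complex $\psi(\Q)[g]$ is perverse on $\oJ_0$ in the usual, unshifted sense, and it is $\mathcal G_0$-equivariant by smooth base change. There are finitely many orbits and their stabilizers are connected. So its simple constituents are intersection complexes of orbit closures with constant coefficients, that is, complexes $\iota_{I*}\Q[|I|]$. Thus the right-hand side of \eqref{eq:nearby} has a finite filtration whose graded pieces are subquotients of the groups
$$
H^{i-g+|I|}(Y_I,\mu^*K).
$$
For $i<g$ these groups vanish by Proposition~\ref{proposition:vanishing}, applied with $n=|I|\le g$. This proves part (b) for the covers $C_\varepsilon$.

\medskip

Finally, the space of all degree $k$ covers of $\PP^1$ by smooth curves of genus $g$ is irreducible, by the classical theorem of Clebsch and Hurwitz. So its open subset of versal covers is connected. For a family of versal covers over a base $U$, the relative Picard variety is proper over $U$ and smooth over $\cB\times U$. Hence $\sigma^*K$ is locally acyclic over $U$, and the groups $H^i(J,\sigma^*K)$ form a local system on $U$. For $i<g$ they vanish for one versal cover, and therefore for all of them.\qed

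\end{document}
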